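\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathbf{J}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tm}{\tilde m}

\title{A short proof of the structural saddle-node theorem\\ for chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassena showed that a reaction network with an SN-pair of Child Selections undergoes a saddle-node bifurcation for suitable monotone kinetics. We give a short, self-contained proof. One linear equation makes the Jacobian singular, scaling its columns makes the eigenvalue zero simple, and one of two explicit Hill kinetics makes the bifurcation nondegenerate. The scaling also moves all other eigenvalues off the imaginary axis, a requirement that the original proof does not examine. All Hill exponents can be taken equal to $1$, except for at most one, which equals $2$.
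\end{abstract}

\section{Introduction}

A chemical system is multistationary if several equilibria coexist for the same parameter values, a property long associated with cell differentiation \cite{TK}. Saddle-node bifurcations certify multistationarity by a computation at a single equilibrium. For mass action kinetics they have been studied by Conradi et al.\ \cite{CFR}, by Domijan and Kirkilionis \cite{DK}, and recently by Banaji \cite{Ba}. For general kinetics, Vassena \cite{V} found a sufficient condition that depends only on the network. That result is our subject.

We use the term \emph{saddle-node bifurcation} as in \cite{V}: it means that the hypotheses of the following classical theorem hold.

\begin{theorem}[{\cite[Theorem 3.4.1]{GH}}]\label{thm:SN}
Let $g(x,\lambda)$ be a smooth family of vector fields near $(\bar x,\lambda^*)\in\mathbb R^M\times\mathbb R$, with $g(\bar x,\lambda^*)=0$. Suppose that:
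\begin{enumerate}
\item[\rm(SN1)] zero is an algebraically simple eigenvalue of $\partial_xg(\bar x,\lambda^*)$, with right and left eigenvectors $v$ and $w$, and all other eigenvalues have nonzero real part;
\item[\rm(SN2)] $\langle w,\partial_\lambda g(\bar x,\lambda^*)\rangle\ne0$;
\item[\rm(SN3)] $w^T\partial_x^2g(\bar x,\lambda^*)[v,v]\ne0$.
\end{enumerate}
Then, near $(\bar x,\lambda^*)$, there are two hyperbolic equilibria for $\lambda$ on one side of $\lambda^*$ and none for $\lambda$ on the other side.
\end{theorem}

A network with stoichiometric matrix $S$ and reaction functions $f$ gives the system
\begin{equation}\label{eq:ode}
\dot x=g(x):=Sf(x),\qquad x>0 .
\end{equation}
The admissible reaction functions are the following.

\begin{definition}[Monotone chemical functions \cite{V}]
The function $f_j$ of a reaction $j$ is \emph{monotone chemical} if, on $x>0$, it is positive, it involves only the concentrations of the reactants of $j$, and $\partial f_j/\partial x_m>0$ for each reactant $m$.
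\end{definition}

The main theorem of \cite{V} says that \emph{a network with an SN-pair of Child Selections undergoes a saddle-node bifurcation for some monotone chemical $f$}, with the parameter in a single reaction singled out by the pair. The proof there combines an $\varepsilon$-rescaling of the derivatives of $f$, the implicit function theorem, two propositions from \cite{V22} on the trace of the adjugate matrix, and an analysis of the Hessian of Hill kinetics in the limit $\varepsilon=0$. We know of no other proof. Later work in this symbolic setting treats instability and spectral conditions \cite{VH,VS,SV} and the factorization of the Jacobian determinant \cite{KTV}. The software of Alamin and Hernandez \cite{AH} classifies bifurcations for power-law kinetics.

Our proof has three steps.
\begin{enumerate}
\item We solve one linear equation to get a singular Jacobian with an invertible principal block of size $M-1$.
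\item We scale its columns, making the column outside that block small. This gives (SN1).
\item We fit two Hill kinetics to this Jacobian, which differ in a single second derivative at the equilibrium. Both satisfy (SN2), and they cannot both violate (SN3).
\end{enumerate}
Several ingredients come from \cite{V} and are proved again here: reducing the determinant to two monomials and solving for one variable, checking (SN2) by replacing a column of the Jacobian, and using a Hill exponent to reach (SN3). Scaling one column after another goes back to Fisher and Fuller \cite{FF}; see also Ballantine \cite{Bal}. The simplification comes from applying such a scaling to the singular Jacobian, and from fixing that Jacobian once and for all before any kinetics is chosen.

Sections \ref{sec:setting} and \ref{sec:CS} fix the notation, and Section \ref{sec:main} states the theorem. Sections \ref{sec:zero}--\ref{sec:hill} state the lemmas behind the three steps. Two examples follow in Section \ref{sec:ex} and a discussion in Section \ref{sec:disc}. The complete proof is in Section \ref{sec:proofs}.

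\section{Setting}\label{sec:setting}

A network has a set $\mathbf M$ of $M$ species and a finite set $\mathbf E$ of reactions
\[
j:\quad \sum_{m}s^j_m\,m\ \longrightarrow\ \sum_m\tilde s^j_m\,m ,
\]
with real coefficients $s^j_m,\tilde s^j_m\ge0$. The species $m$ is a \emph{reactant} of $j$ if $s^j_m>0$. The matrix $S$ has entries $S_{mj}=\tilde s^j_m-s^j_m$ and columns $S^j$. As in \cite{V}, we assume throughout that
\begin{equation}\label{eq:flux}
S\bar\rr=0\quad\text{for some vector }\bar\rr>0,
\end{equation}
since otherwise \eqref{eq:ode} has no positive equilibrium.

Introduce a variable $r'_{jm}$ for each reaction $j$ and each reactant $m$ of $j$, and collect these variables in $\rr'$. Let $G=G(\rr')$ be the $M\times M$ matrix whose $m$th column is
\begin{equation}\label{eq:col}
G^m=\sum_{j:\ s^j_m>0}r'_{jm}\,S^j .
\end{equation}
The Jacobian of \eqref{eq:ode} is $G$ evaluated at $r'_{jm}=\partial f_j/\partial x_m$. Note that each variable occurs in only one column.

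\section{Child Selections and Partial Child Selections}\label{sec:CS}

We recall the terminology of \cite{BF,V}.

\begin{definition}[Child Selections]
A \emph{Child Selection} is an injection $\J:\mathbf M\to\mathbf E$ such that each $m$ is a reactant of $\J(m)$. Its coefficient $\alpha_\J$ is the determinant of the matrix with $m$th column $S^{\J(m)}$.

A \emph{Partial Child Selection} $\J^{\vee m}$ is such an injection defined only on $\mathbf M\setminus\{m\}$. Its coefficient $\beta_{\J^{\vee m}}$ is the determinant of the matrix with columns $S^{\J^{\vee m}(n)}$, $n\ne m$, after row $m$ is deleted. The empty determinant is $1$.

In both cases the selection is called \emph{zero} or \emph{nonzero} according to its coefficient.
\end{definition}

Expand $\det G$ multilinearly in the columns \eqref{eq:col}. Terms that use a reaction twice have two equal columns and vanish. This leaves the known formula \cite{BF,VGB}
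\begin{equation}\label{eq:P}
P(\rr'):=\det G(\rr')=\sum_{\J}\alpha_\J\,\rr'[\J],\qquad \rr'[\J]:=\prod_m r'_{\J(m)m}.
\end{equation}

\begin{definition}[Minimal distance]
The \emph{distance} $d(\J_1,\J_2)$ counts the species on which $\J_1$ and $\J_2$ differ. Two nonzero Child Selections at distance $\delta$ are \emph{at minimal distance} if every Child Selection $\J$ with $d(\J,\J_1)<\delta$ and $d(\J,\J_2)<\delta$ is zero.
\end{definition}

\section{Main result}\label{sec:main}

\begin{definition}[SN-pair \cite{V}]\label{def:pair}
Two nonzero Child Selections $\J_1,\J_2$ form an \emph{SN-pair} if
\begin{enumerate}
\item they are at minimal distance;
\item $\alpha_{\J_1}\alpha_{\J_2}<0$;
\item for some species $\tm$ with $\J_1(\tm)\ne\J_2(\tm)$ there is a nonzero Partial Child Selection $\J^{\vee\tm}$ with $\J^{\vee\tm}(n)\in\{\J_1(n),\J_2(n)\}$ for all $n\neq\tm$.
\end{enumerate}
\end{definition}

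\begin{theorem}\label{thm:main}
Let $\J_1,\J_2$ be an SN-pair, let $m^*$ be any species with $\eta:=\J_1(m^*)\ne\J_2(m^*)$, and let $\bar x>0$. There are monotone chemical functions $f(x,\lambda)$, of which only $f_\eta$ depends on $\lambda$, such that $\dot x=Sf(x,\lambda)$ undergoes a saddle-node bifurcation at $\bar x$ for some value $\lambda^*$.

One can take the Hill kinetics \eqref{eq:hill}, with $\lambda=b^\eta_{m^*}$, with $c^\eta_{m^*}\in\{1,2\}$, and with all other exponents equal to $1$.
\end{theorem}

The first part contains the main result of \cite[Section 4]{V}. The second part sharpens the theorem on Hill kinetics in \cite[Section 8]{V}. From now on we fix $\J_1,\J_2,\tm,m^*$ and $\eta$. The species $\tm$ and $m^*$ may coincide.

\section{Eigenvalues zero}\label{sec:zero}

Two matrices derived from $G$ carry the argument. Let $B$ be $G$ with row and column $\tm$ deleted, and let $G^\eta$ be $G$ with column $m^*$ replaced by $S^\eta$. By \eqref{eq:col},
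\begin{equation}\label{eq:der}
\det G^\eta=\partial P/\partial r'_{\eta m^*}.
\end{equation}
The matrix $B$ will control (SN1), and $G^\eta$ will control (SN2) and (SN3).

\begin{lemma}\label{lem:root}
For some $\rr'>0$, the matrix $G$ is singular, $G^\eta$ and $B$ are invertible, and no diagonal entry of $B$ is zero.
\end{lemma}

The idea is that $B$ does not involve column $\tm$. So we may put $B$ in general position first, and then adjust one variable in column $\tm$ to make $G$ singular.

\section{Algebraic multiplicity}\label{sec:mult}

Multiplying column $m$ of $G$ by $d_m>0$ amounts to replacing each $r'_{jm}$ by $d_mr'_{jm}$. This keeps $\rr'$ positive, $G$ singular and $G^\eta$ invertible, but it moves the eigenvalues. When column $\tm$ is made small, $M-1$ eigenvalues of $G$ approach those of $B$, so the eigenvalue zero becomes simple. The next lemma serves only to keep these $M-1$ eigenvalues off the imaginary axis.

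\begin{lemma}\label{lem:scale}
For every real square matrix $A$ without zero diagonal entries, there is a positive diagonal matrix $D$ such that $AD$ has no eigenvalue $i\omega$ with $\omega\in\mathbb R\setminus\{0\}$.
\end{lemma}

Unlike the Fisher--Fuller theorem, this requires nothing of the larger principal minors. It leads to the spectral condition.

\begin{lemma}[SN1]\label{lem:SN1}
For some $\bar\rr'>0$, the matrix $G$ has the spectrum required in {\rm(SN1)}, and $G^\eta$ is invertible.
\end{lemma}

\section{Nonlinear unfolding}\label{sec:unfold}

A change in $f_\eta$ moves the vector field along $S^\eta$, and a change in $\partial^2f_\eta/\partial x_{m^*}^2$ enters (SN3) with the factor $v_{m^*}^2\langle w,S^\eta\rangle$. One observation therefore serves both nondegeneracy conditions.

\begin{lemma}\label{lem:vw}
If $G^\eta$ is invertible and $v,w\neq0$ satisfy $Gv=0$ and $w^TG=0$, then $v_{m^*}\ne0$ and $\langle w,S^\eta\rangle\ne0$.
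\end{lemma}

\section{Michaelis--Menten and Hill kinetics}\label{sec:hill}

Hill kinetics consists of the monotone chemical functions
\begin{equation}\label{eq:hill}
f_j(x)=a_j\prod_{m:\ s^j_m>0}\left(\frac{x_m^{c^j_m}}{1+b^j_m\,x_m^{c^j_m}}\right)^{s^j_m},\qquad a_j,\,b^j_m,\,c^j_m>0 .
\end{equation}
It is Michaelis--Menten kinetics when all exponents $c^j_m$ equal $1$. That such kinetics can match prescribed first derivatives at an equilibrium is known \cite{V,VH}. We need two matching choices.

\begin{lemma}\label{lem:hill}
Let $\bar x>0$ and $\bar\rr'>0$. For $c=1,2$ there is a Hill kinetics $f^{(c)}$, with $c^\eta_{m^*}=c$ and all other exponents $1$, for which $\bar x$ is an equilibrium with Jacobian $G(\bar\rr')$. The second derivatives of $f^{(1)}$ and $f^{(2)}$ at $\bar x$ agree, with the single exception
\begin{equation}\label{eq:jump}
\frac{\partial^2f^{(2)}_\eta}{\partial x_{m^*}^2}(\bar x)-\frac{\partial^2f^{(1)}_\eta}{\partial x_{m^*}^2}(\bar x)=-\frac{\bar r'_{\eta m^*}}{\bar x_{m^*}} .
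\end{equation}
\end{lemma}

\section{Examples}\label{sec:ex}

\subsection{Example I: the exponent $2$ is needed}

The network
\[
\emptyset\xleftarrow{\ 0\ }X\xrightarrow{\ 1\ }Y\xrightarrow{\ 2\ }2X
\]
has the SN-pair $\J_1(X,Y)=(0,2)$, $\J_2(X,Y)=(1,2)$. It is shown in \cite[Example IV]{V} that (SN3) always fails here under Michaelis--Menten kinetics. Take $\eta=0$, $\bar x=(1,1)$, $\bar\rr=(1,1,1)$ and all $\bar r'_{jm}=1/2$. Then $G$ has eigenvalues $0$ and $-3/2$. The construction in Lemma \ref{lem:hill} with $c=2$ gives
\[
f_0=\frac{4x_X^2}{1+\lambda x_X^2},\qquad f_1=\frac{2x_X}{1+x_X},\qquad f_2=\frac{2x_Y}{1+x_Y},\qquad \lambda^*=3 .
\]
For $2<\lambda\le3$ the positive equilibria are $x_X=x_Y=1/(1\pm\sqrt{3-\lambda})$. For $\lambda>3$ there are none.

\subsection{Example II: a simple eigenvalue zero does not imply (SN1)}

Consider
\[
\emptyset\xleftarrow{\ 1\ }Z\xrightarrow{\ 2\ }2Z,\qquad X\xrightarrow{\ 3\ }2X,\qquad X+Y\xrightarrow{\ 4\ }2Y,\qquad Y\xrightarrow{\ 5\ }\emptyset .
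\]
The Child Selections $\J_1(Z,X,Y)=(1,3,5)$ and $\J_2(Z,X,Y)=(2,3,5)$ form an SN-pair with $\tm=Z$. If all $r'_{jm}=1$, the eigenvalues of $G$ are $0$ and $\pm i$. Zero is simple, yet (SN1) fails. No column scaling repairs this, because $B$ is a $2\times2$ matrix with zero diagonal and positive determinant. This is why Lemma \ref{lem:root} asks for a nonzero diagonal. With $r'_{3X}=1/2$ and $r'_{5Y}=3/2$ instead, the eigenvalues are $0$ and $-1/2\pm i$.

\section{Discussion}\label{sec:disc}

Each hypothesis has one task. Conditions 1 and 2 of Definition \ref{def:pair} give a regular zero of $P$. Condition 3 gives $\det B\not\equiv0$. The flux \eqref{eq:flux} gives the equilibrium and the nonzero diagonal of $B$. Continuity of eigenvalues replaces the adjugate matrix and its expansion. Comparing two kinetics replaces the evaluation of the expression in (SN3), which we never compute.

The proof also gives slightly more than \cite{V}. First, it checks all of (SN1), whereas the argument in \cite{V} stops at the simplicity of the eigenvalue zero. For simplicity alone one can skip Lemma \ref{lem:scale} and the diagonal of $B$. Second, the restriction $\J^{\vee\tm}(n)\in\{\J_1(n),\J_2(n)\}$ in condition 3 is never used: any nonzero Partial Child Selection omitting $\tm$ will do. Condition 3 cannot be dropped entirely, by the example in \cite{V22}. Third, the choice $c=1$ recovers the result of \cite{V} that Michaelis--Menten kinetics attains (SN1) and (SN2). Like \cite{V}, our theorem makes no claim about mass action kinetics.

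\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:root}]
The polynomial
\[
Q:=\det B\cdot\prod_{n\ne\tm}G_{nn}
\]
does not involve the variable $\rho:=r'_{\J_1(\tm)\tm}$, which occurs only in column $\tm$. None of its factors vanishes identically. Indeed, $\det B=\beta_{\J^{\vee\tm}}\ne0$ when the variables $r'_{\J^{\vee\tm}(n)n}$ are $1$ and all others are $0$. Row $n$ of $S$ is nonzero because $\alpha_{\J_1}\neq0$, so by \eqref{eq:flux} it has a negative entry $S_{nj}$. Then $n$ is a reactant of $j$, and $G_{nn}$ contains the term $S_{nj}r'_{jn}$. Hence $Q\not\equiv0$.

Let $L$ be the subspace on which $r'_{jm}=0$ unless $j\in\{\J_1(m),\J_2(m)\}$. If $\J\ne\J_1,\J_2$ is a Child Selection with $\J(m)\in\{\J_1(m),\J_2(m)\}$ for all $m$, then $d(\J,\J_1)$ and $d(\J,\J_2)$ are positive and add up to $d(\J_1,\J_2)$. So $\alpha_\J=0$ by minimal distance, and \eqref{eq:P} becomes
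\[
P=\alpha_{\J_1}\rr'[\J_1]+\alpha_{\J_2}\rr'[\J_2]\quad\text{on }L .
\]
Take the point of $L$ with $\rho=-\alpha_{\J_2}/\alpha_{\J_1}>0$ and all other coordinates of $L$ equal to $1$. There $P=0$. Moreover $\partial P/\partial\rho$ and $\partial P/\partial r'_{\eta m^*}$ are nonzero there, since each of these variables occurs in $\rr'[\J_1]$ but not in $\rr'[\J_2]$.

Write $P=\rho P_1+P_0$ with $P_0,P_1$ independent of $\rho$, so that $P_1\ne0$ at our point. As $Q$ vanishes on no open set, an arbitrarily small change of the variables other than $\rho$ makes them all positive and makes $Q\ne0$. Now reset $\rho:=-P_0/P_1$. Then $P=0$ and $Q\neq0$. If the change is small enough, we still have $\rho>0$ and $\partial P/\partial r'_{\eta m^*}\ne0$. By \eqref{eq:der}, $G^\eta$ is invertible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
We use induction on the size of $A$, the empty matrix being trivial. Scale all columns but the last so that the leading block $C$ has no nonzero imaginary eigenvalue, and scale the last column by $d>0$. The result has the form
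\[
\begin{pmatrix}C&d\,u\\ y^T&d\,a\end{pmatrix},\qquad a\ne0 .
\]
For real $\omega\ne0$ the matrix $C-i\omega I$ is invertible. By the Schur complement formula, $i\omega$ is an eigenvalue exactly when
\[
d\,\varphi(\omega)=i\omega,\qquad\text{where }\ \varphi(\omega):=a-y^T(C-i\omega I)^{-1}u .
\]
This equation forces $\operatorname{Re}\varphi(\omega)=0$, and for each $\omega\ne0$ it holds for at most one $d$. But $\operatorname{Re}\varphi(\omega)=\frac12\big(\varphi(\omega)+\varphi(-\omega)\big)$ is a rational function of $\omega$ with limit $a\ne0$ at infinity, so it has finitely many zeros. Thus all but finitely many $d>0$ work.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:SN1}]
Take $G$ from Lemma \ref{lem:root}, with $\tm$ listed last, and take $D$ from Lemma \ref{lem:scale} applied to $B$. Since $BD$ is invertible, it has no eigenvalue on the imaginary axis. Put $G_\varepsilon:=G\operatorname{diag}(D,\varepsilon)$. The last column of $G_0$ is zero, so its eigenvalues are those of $BD$ together with $0$. By continuity, for small $\varepsilon>0$ the matrix $G_\varepsilon$ has $M-1$ eigenvalues off the imaginary axis, counted with multiplicity. It is singular, so its one remaining eigenvalue is $0$. Finally, as noted in Section \ref{sec:mult}, $G_\varepsilon=G(\bar\rr')$ for some $\bar\rr'>0$ at which $G^\eta$ is still invertible.
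\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vw}]
The matrices $G$ and $G^\eta$ differ only in column $m^*$. So $v_{m^*}=0$ would give $G^\eta v=0$, and $\langle w,S^\eta\rangle=0$ would give $w^TG^\eta=0$. Both contradict the invertibility of $G^\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hill}]
For $0<p<1\le c$, the function
\[
h_{p,c}(t):=\frac{c\,t^c}{p+(c-p)t^c}\quad\text{satisfies}\quad h_{p,c}(1)=1,\quad h_{p,c}'(1)=p,\quad h_{p,c}''(1)=p(2p-1-c).
\]
Take a multiple of the vector $\bar\rr$ in \eqref{eq:flux} so large that all the numbers $p_{jm}:=\bar x_m\bar r'_{jm}/(s^j_m\bar r_j)$ are less than $1$. With the exponents prescribed in the lemma, set
\[
f^{(c)}_j(x):=\bar r_j\prod_{m:\ s^j_m>0}h_{p_{jm},\,c^j_m}(x_m/\bar x_m)^{s^j_m}.
\]
This has the form \eqref{eq:hill}, with $b^j_m=(c^j_m/p_{jm}-1)\,\bar x_m^{-c^j_m}>0$. At $\bar x$ we get $f^{(c)}=\bar\rr$ and $\partial f^{(c)}_j/\partial x_m=\bar r_js^j_mp_{jm}/\bar x_m=\bar r'_{jm}$, as required.

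Passing from $c=1$ to $c=2$ changes only the function $h$ belonging to $(\eta,m^*)$. Its value and first derivative at $1$ stay the same, and its second derivative drops by $p_{\eta m^*}$. So the only second derivative that changes at $\bar x$ is $\partial^2f_\eta/\partial x_{m^*}^2$. It drops by $\bar r_\eta s^\eta_{m^*}p_{\eta m^*}/\bar x_{m^*}^2=\bar r'_{\eta m^*}/\bar x_{m^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bar\rr'$ from Lemma \ref{lem:SN1}, and let $v,w$ be right and left kernel vectors of $G(\bar\rr')$. For both kinetics $f^{(1)},f^{(2)}$ of Lemma \ref{lem:hill}, the point $\bar x$ is an equilibrium with Jacobian $G(\bar\rr')$, so (SN1) holds.

In each of them let $\lambda:=b^\eta_{m^*}$ vary about its given value $\lambda^*$, with the other constants in \eqref{eq:hill} fixed. Then $\partial_\lambda g=(\partial_\lambda f_\eta)\,S^\eta$ with $\partial_\lambda f_\eta<0$, so (SN2) holds by Lemma \ref{lem:vw}.

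Let $q_c$ be the expression in (SN3) for $f^{(c)}$. By \eqref{eq:jump} and Lemma \ref{lem:vw},
\[
q_2-q_1=-\frac{\bar r'_{\eta m^*}}{\bar x_{m^*}}\;v_{m^*}^2\,\langle w,S^\eta\rangle\ne0 .
\]
Hence at least one of the two kinetics also satisfies (SN3).
\end{proof}

\end{document}
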